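\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\hI}{\hat{\mathcal I}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
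\begin{flushleft}
{\Large\bf Definitizable operators on Krein spaces with arbitrary definitizing ideal and their maximal functional calculus}
\\[6mm]
{\small\textbf{Abstract: We construct a functional calculus for every definitizable normal operator, and every definitizable tuple of commuting selfadjoint operators, on a Krein space. The ideal generated by the definitizing polynomials is not assumed to be zero-dimensional. We prove a spectral mapping theorem and show that the function class is the largest possible.}}
\end{flushleft}

\section{Introduction}

Let $N$ be a bounded normal operator on a Krein space $(\mc K,[.,.])$, so that $\Re N$ and $\Im N$ are commuting selfadjoint operators. A real polynomial $q$ is called definitizing if $[q(\Re N,\Im N)u,u]\ge0$ for all $u\in\mc K$. For one selfadjoint operator the corresponding spectral theory is due to Langer \cite{La}. It was cast as a functional calculus by Kaltenb\"ack and Pruckner \cite{KP}, who built on an idea of Dritschel \cite{Dr}. Kaltenb\"ack treated normal operators, first in \cite{Ka1} with $\Re N$ and $\Im N$ definitizable separately, and then in \cite{Ka2} under the weaker assumption that the ideal $I$ generated by the definitizing polynomials is \emph{zero-dimensional}. Commuting tuples of definitizable operators were studied in \cite{KS}, and tuples satisfying a joint definitizability condition in the thesis \cite{Is}. Philipp \cite{Ph} obtained a local spectral function for normal operators on sets of two-sided positive type.

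Zero-dimensionality means that the variety $V$ of $I$ is finite. A single nonconstant polynomial in two variables never generates such an ideal. Hence even the conditions $\Im N\ge0$ or $N^+N\le 1$ do not suffice for the theorem of \cite{Ka2}. To our knowledge no calculus of this kind has been available for infinite $V$.

In this paper we remove the assumption on $I$. Let $A=(A_1,\dots,A_n)$ be commuting bounded selfadjoint operators on $\mc K$, and let $p_1,\dots,p_m$ be any real polynomials with $[p_j(A)u,u]\ge0$ for all $u$. Our functions $\phi$ live on the Taylor spectrum $\sigma(A)\subseteq\bb C^n$. They take complex values off $V$, and values in certain quotients of formal power series rings on $V$. The class $\mc F(\sigma(A))$ consists of the functions which are \emph{locally} of the form
\[
 \phi=h+p\odot f ,
\]
where $h$ is holomorphic and $p\odot f$ is a combination of the $p_j$ with Borel coefficients, subject to a boundedness condition. Roughly, $\phi$ is holomorphic along $V$ and Borel elsewhere. Theorem \ref{main} provides a $*$-homomorphism $\phi\mapsto\phi(A)$ from $\mc F(\sigma(A))$ into the bicommutant of $A$. It contains the calculus of \cite{Ka2} as well as Taylor's holomorphic calculus \cite{T2}. Theorem \ref{specmap} determines $\sigma(\phi(A))$.

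We also prove a converse. On joint root vectors the action of a function is prescribed by its values. By Theorem \ref{max}, a measurable function on a conjugation invariant Borel set $X$ belongs to $\mc F(X)$ \emph{if and only if} this action extends to a bounded operator for every tuple which is definitized by $p_1,\dots,p_m$ and has its spectrum in $X$. Thus neither the holomorphy nor the boundedness condition can be relaxed.

For finite $V$ the local functions $h$ can be replaced by one interpolating polynomial, and the construction in \cite{Ka2} rests on this. In general $h$ exists only locally, and $\sigma(A)$ need not have a basis of Stein neighbourhoods. We therefore first treat entire $h$, by means of the Hilbert space embedding of \cite{KP,Ka2}, and then localize. The method of localization is that of Taylor and of the sheaf models of Putinar, see \cite{T2,EP}, and for the integral formulas also \cite{An}. Our task is to show that it applies to the mixed sheaf $\mc F$.

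\section{Function classes}

Throughout we fix $p_1,\dots,p_m\in\bb R[x]$, $x=(x_1,\dots,x_n)$, and put
\[
 p:=p_1+\dots+p_m,\qquad I:=\langle p_1,\dots,p_m\rangle\subseteq\bb C[x],\qquad V:=V(I)\subseteq\bb C^n .
\]
Let $\mc O$ be the sheaf of holomorphic functions on $\bb C^n$ and $\mc I:=I\mc O$. We write $\hO_w$ for the ring of formal power series at $w$, $\mf m_w$ for its maximal ideal, and $\hI_w:=I\hO_w$. We set $g^\#(z):=\overline{g(\bar z)}$, and call a set \emph{symmetric} if it is invariant under $w\mapsto\bar w$. Polydiscs are open and have equal radii. The following facts are standard; see \cite{Ei,GR}.
\begin{enumerate}[({A}1)]
\item $\mc O_w$ and $\hO_w$ are flat over $\bb C[x]$. In particular, the relations $\sum s_jp_j=0$ in these rings are generated by finitely many polynomial relations.
\item (Krull, Artin--Rees) We have $\hI_w=\bigcap_k(\hI_w+\mf m_w^k)$ and $\hI_w\cap\mc O_w=\mc I_w$. For large $k$, $\mf m_w^k\cap\hI_w\subseteq\mf m_w\hI_w$.
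\item (Cartan) Taking global sections over $\bb C^n$ is exact on coherent sheaves, and the sections of a coherent subsheaf of $\mc O^r$ form a closed subspace of $\mc O(\bb C^n)^r$.
\end{enumerate}

\begin{definition}
Let $Y$ be the set of all $(w,t)\in\bb R^n\times[0,1]^m$ such that $\sum t_j=1$, and $\sum s_j(w)t_j=0$ for every polynomial relation $\sum s_jp_j=0$. We put $Y_w:=\{t:(w,t)\in Y\}$, which is empty for $w\notin\bb R^n$, and $Z:=\{w:Y_w\neq\emptyset\}$. For $y=(w,t)\in Y$ and $g=\sum b_jp_j\in\hI_w$ we set
\[
 \ell_y(g):=\sum_j b_j(w)t_j .
\]
\end{definition}

By (A1), $\ell_y$ is well defined and $Y$ is a closed semialgebraic set. Hence $Z$ is closed. Clearly $\ell_y(bg)=b(w)\ell_y(g)$ and $\ell_y(g^\#)=\overline{\ell_y(g)}$. The relation $p\,p_j-p_j\sum_kp_k=0$ gives
\begin{equation}\label{tp}
 p_j(w)=t_j\,p(w)\quad\text{for }(w,t)\in Y .
\end{equation}
So for $w\in Z\setminus V$ we have $p(w)\ne0$, the set $Y_w$ is a single point, and $\ell_y(g)=g(w)/p(w)$. For $g\in\mc I(W)$ we therefore denote the function $y\mapsto\ell_y(g)$ by $g/p$.

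\begin{definition}
For $w\in\bb C^n$ let
\[
 \mf n_w:=\{g\in\hI_w:\ell_{(w,t)}(g)=0\text{ for all }t\in Y_w\},\qquad \mc A(w):=\hO_w/\mf n_w .
\]
For $X\subseteq\bb C^n$ let $\mc M(X)$ be the algebra of all functions $\phi$ on $X$ with $\phi(w)\in\mc A(w)$. If $X$ is symmetric, it carries the involution $\phi^\#(w):=\phi(\bar w)^\#$.
\end{definition}

Note that $\mf n_w$ is an ideal with $\mf m_w\hI_w\subseteq\mf n_w\subseteq\hI_w$. We have $\mc A(w)=\bb C$ for $w\in Z\setminus V$ and $\mc A(w)=\{0\}$ for $w\notin Z\cup V$. For $w\in Z\cup V$ the constant term $\phi_0(w)\in\bb C$ of $\phi(w)$ is well defined. Holomorphic functions are regarded as elements of $\mc M$ via their Taylor series.

\begin{definition}
A function $f$ on the part of $Y$ lying over an open set $W\subseteq\bb C^n$ is \emph{fibrewise affine} if $f(w,t)=\sum c_j(w)t_j$ for some $c:W\to\bb C^m$. It is \emph{measurable} if $c$ can be chosen Borel. By $\mc B(W)$ we denote the space of measurable fibrewise affine functions which are bounded over each compact subset of $W$. For fibrewise affine $f$ we define $p\odot f\in\mc M(W)$ by
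\[
 (p\odot f)(w):=\sum_jc_j(w)p_j+\mf n_w .
\]
\end{definition}

By the definition of $\mf n_w$, the element $p\odot f$ does not depend on $c$, and it determines $f$.

\begin{remark}\label{limits}
The orthogonal projection $\Pi(w)$ of $\bb C^m$ onto the span of $Y_w$ is a semialgebraic, hence Borel, function of $w$. Replacing $c$ by $\Pi c$ does not change $f$, and $\Pi(w)c(w)$ depends linearly and continuously on $f(w,\cdot)$. Therefore pointwise limits of measurable fibrewise affine functions are again of this kind. In particular, $\mc B(\bb C^n)$ is a Fr\'echet space under uniform convergence over compact sets.
\end{remark}

From \eqref{tp} we get $(p\odot f)_0(w)=p(w)f(w,t)$ for $(w,t)\in Y$, while $(p\odot f)_0=0$ on $V$. For $g\in\mc I(W)$, $h\in\mc O(W)$ and $f,f'\in\mc B(W)$ it follows that $g/p,\,hf,\,pff'\in\mc B(W)$ and
\begin{equation}\label{rules}
\begin{gathered}
 p\odot(g/p)=g,\qquad h\cdot(p\odot f)=p\odot(hf),\\
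 (p\odot f)(p\odot f')=p\odot(pff'),\qquad (p\odot f)^\#=p\odot\bar f .
\end{gathered}
\end{equation}

\begin{definition}
$\mc F(X)$ is the set of all $\phi\in\mc M(X)$ such that each point of $X$ has an open neighbourhood $W$ with $\phi=h+p\odot f$ on $W\cap X$ for some $h\in\mc O(W)$ and $f\in\mc B(W)$.
\end{definition}

By \eqref{rules}, $\mc F(X)$ is a commutative algebra, and a $*$-algebra if $X$ is symmetric. On open sets $\mc F$ is a sheaf. If $h+p\odot f=0$, then $h\in\mc I(W)$ by (A2), and $f=-h/p$. Thus we have an exact sequence of sheaves
\begin{equation}\label{seq}
 0\to\mc I\to\mc O\oplus\mc B\to\mc F\to0,\qquad g\mapsto(g,-g/p),\quad (h,f)\mapsto h+p\odot f .
\end{equation}

\begin{lemma}\label{extend}
Let $X$ be compact. Every $\phi\in\mc F(X)$ is the restriction of an element of $\mc F(U)$ for some open $U\supseteq X$. If $\psi\in\mc F(U)$ vanishes on $X$, then $\psi=p\odot f$ near $X$, where $f\in\mc B(\bb C^n)$ vanishes over $X$.
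\end{lemma}
\begin{proof}
Choose finitely many representations $\phi=h_\alpha+p\odot f_\alpha$ on $W_\alpha\cap X$, and open sets $W'_\alpha\Subset W_\alpha$ covering $X$. The points $w\in\overline{W'_\alpha}\cap\overline{W'_\beta}$ with $h_\alpha-h_\beta\notin\mc I_w$ form a compact set, which is disjoint from $X$ by (A2). Remove these sets from $\bigcup W'_\alpha$ to obtain $U$. At $w\in U$ use the value of $h_\alpha+p\odot f_\alpha$, where $\alpha$ is the least index with $w\in W'_\alpha$. Near a point $w\in U\cap W'_\beta$ only indices with $w\in\overline{W'_\alpha}$ occur, and for these
\[
 h_\alpha+p\odot f_\alpha=h_\beta+p\odot\big(f_\alpha+(h_\alpha-h_\beta)/p\big).
\]
As the index is a Borel function of the point, we have defined an element of $\mc F(U)$.

If $\psi=h+p\odot f$ vanishes at $w$, then $h\in\mc I_w$, so $\psi=p\odot(f+h/p)$ near $w$. These local functions $f+h/p$ are determined by $\psi$ and hence fit together. Restrict the result to a relatively compact neighbourhood of $X$ and extend it by zero.
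\end{proof}

\section{Definitizability}

\begin{definition}
A tuple $A=(A_1,\dots,A_n)$ of commuting bounded selfadjoint operators on a Krein space $\mc K$ is \emph{$\mathbf p$-definitizable} if $[p_j(A)u,u]\ge0$ for all $u\in\mc K$ and $j=1,\dots,m$.
\end{definition}

We fix such a tuple until the end of Section \ref{spectral}. Its Taylor spectrum $\sigma(A)$ is the compact set of all $w$ for which the Koszul complex of $A-w$ is not exact \cite{T1}. Taking adjoints shows that $\sigma(A)$ is symmetric. It contains all joint eigenvalues, and $w\notin\sigma(A)$ whenever $1=\sum(A_i-w_i)C_i$ with $C_i$ in the commutant $\{A\}'$.

We recall the embedding of \cite{KP,Ka2}. Let $\mc H$ be the Hilbert space obtained from $(\mc K,[p(A).,.])$ by factoring out the null vectors and completing, and let $T^+:\mc K\to\mc H$ be the canonical map. It has dense range, its adjoint $T:\mc H\to\mc K$ is injective, and $TT^+=p(A)$. In particular, $TDT^+=0$ implies $D=0$. By \cite[Section 5]{KP} there is a unital $*$-homomorphism $\Theta:\{A\}'\to B(\mc H)$ with
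\[
 T\Theta(C)=CT,\qquad\Theta(C)T^+=T^+C,\qquad\Theta(p(A))=T^+T .
\]
Let $E$ be the joint spectral measure of $\Theta(A):=(\Theta(A_1),\dots,\Theta(A_n))$, and let $S\subseteq\bb R^n$ be its support.

Since $0\le[p_j(A)u,u]\le[p(A)u,u]$, there are operators $D_j\ge0$ on $\mc H$ with $TD_jT^+=p_j(A)$ and $\sum D_j=1$. Multiplying by $T$ from the left and by $T^+$ from the right, one verifies that $D_j$ commutes with $\Theta(\{A\}')$, and thus with $E$, and that
\begin{equation}\label{Drel}
 T^+TD_j=p_j(\Theta(A)),\qquad \sum_js_j(\Theta(A))D_j=0\quad\text{whenever }\sum_js_jp_j=0 .
\end{equation}

\begin{lemma}\label{J}
We have $S\subseteq Z$. Let $f\in\mc B(\bb C^n)$ have the Borel coefficient $c$, and put $\Delta_k:=\{w:|c(w)|\le k\}$. Then the strong limit
\[
 J(f):=\lim_{k\to\infty}\sum_jD_j\int_{\Delta_k}c_j\,dE
\]
exists and is independent of $c$. It is linear in $f$, commutes with $\Theta(\{A\}')$, and satisfies $\|J(f)\|\le2\sup\{|f(w,t)|:w\in S,\ t\in Y_w\}$. For locally bounded Borel functions $g$ of $w$,
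\[
 J(\bar f)=J(f)^*,\qquad J(gf)=\Big(\int g\,dE\Big)J(f),\qquad T^+TJ(f)=\int(p\odot f)_0\,dE .
\]
\end{lemma}
\begin{proof}
For $\xi\in\mc H$ the positive measures $(D_jE(\cdot)\xi,\xi)$ add up to $\mu:=(E(\cdot)\xi,\xi)$. Let $t_j$ be their densities with respect to $\mu$. By \eqref{Drel} we have $\int_\Delta\sum s_jt_j\,d\mu=0$ for every Borel set $\Delta$ and every relation $s$. Finitely many relations define $Y$, so $t(w)\in Y_w$ for $\mu$-almost all $w$. This proves $S\subseteq Z$. For the $k$-th operator $J_k$ of the sequence it gives
\[
 (J_k\xi,\xi)=\int_{\Delta_k}f(w,t(w))\,d\mu(w).
\]
Hence $\|J_k\|$ obeys the asserted bound. Since $J_k=J_lE(\Delta_k)$ for $l\ge k$, and $E(\Delta_k)\to1$ strongly, the limit exists, and $(J(f)\xi,\xi)=\int f(w,t(w))\,d\mu(w)$. This formula shows independence of $c$, linearity and $J(\bar f)=J(f)^*$. The remaining assertions hold for the $J_k$, with $f$ cut off to $\Delta_k$, by \eqref{Drel} and the commutation properties of the $D_j$. They persist in the limit.
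\end{proof}

\begin{lemma}\label{incl}
$S\subseteq\sigma(A)\subseteq S\cup V$.
\end{lemma}
\begin{proof}
If $w\notin\sigma(A)$, then $\sum(A_i-w_i)\mc K=\mc K$. So $1=\sum(A_i-w_i)Q_i$ with bounded operators $Q_i$. For the polydisc $W$ of radius $\epsilon$ about $w$ we obtain
\[
 \|E(W)T^+\|=\Big\|\sum_i(\Theta(A_i)-w_i)E(W)T^+Q_i\Big\|\le\epsilon\,\|E(W)T^+\|\sum_i\|Q_i\| .
\]
Thus $E(W)=0$ for small $\epsilon$, and $w\notin S$.

Now let $w\notin S\cup V$, and choose $j$ with $p_j(w)\ne0$. The functions $g_i(v):=\overline{(v_i-w_i)}/|v-w|^2$ are bounded on $S$. The operators $C_i:=TD_j(\int g_i\,dE)T^+$ lie in $\{A\}'$ and satisfy $\sum(A_i-w_i)C_i=p_j(A)$. As $p_j(w)-p_j(A)\in\sum(A_i-w_i)\bb C[A]$, we conclude that $w\notin\sigma(A)$.
\end{proof}

The Fr\'echet space $\tilde{\mf A}:=\mc O(\bb C^n)\oplus\mc B(\bb C^n)$ is a commutative algebra under the jointly continuous product
\[
 (h,f)(h',f'):=(hh',\,hf'+h'f+pff').
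\]
The homomorphism $(h,f)\mapsto h+p\odot f$ has the kernel $\mf N=\{(g,-g/p):g\in\mc I(\bb C^n)\}$. By (A3), the map $(b_j)\mapsto\sum b_jp_j$ from $\mc O(\bb C^n)^m$ to $\mc I(\bb C^n)$ is onto, hence open. So $g\mapsto g/p$ is continuous, and $\mf N$ is closed and isomorphic to $\mc I(\bb C^n)$. We regard the Fr\'echet algebra $\mf A:=\tilde{\mf A}/\mf N$ as a $*$-subalgebra of $\mc F(\bb C^n)$.

\begin{proposition}\label{Psi}
$\Psi(h+p\odot f):=h(A)+TJ(f)T^+$ defines a continuous unital $*$-homomorphism $\Psi:\mf A\to\{A\}''$, and $\Theta(\Psi(a))=\int a_0\,dE$ for $a\in\mf A$.
\end{proposition}
\begin{proof}
If $g=\sum b_jp_j$ with entire $b_j$, then $g(A)=T\sum D_jb_j(\Theta(A))T^+=TJ(g/p)T^+$. So $\Psi$ is well defined. By Lemma \ref{J} it is continuous and compatible with the involutions, and
\[
 h(A)\,TJ(f)T^+=TJ(hf)T^+,\qquad TJ(f)T^+\,TJ(f')T^+=TJ(pff')T^+ .
\]
For $C\in\{A\}'$ we have $CTJ(f)T^+=T\Theta(C)J(f)T^+=TJ(f)T^+C$. Finally, $\Theta(TJ(f)T^+)=J(f)T^+T=\int(p\odot f)_0\,dE$.
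\end{proof}

\section{An Abstract Functional Calculus}

Let $\mc E$ be a Fr\'echet space with commuting continuous operators $x_1,\dots,x_n$. By $K(\mc E)$ we denote the following complex of sheaves on $\bb C^n$. Its sections are the holomorphic $\mc E$-valued functions of $z$, tensored with the exterior algebra on generators $e_1,\dots,e_n$ of degree $-1$. Its differential is $\delta:=\sum(z_i-x_i)\,\partial/\partial e_i$. We use three known facts; see \cite{T1,T2,EP}.
\begin{enumerate}[({K}1)]
\item If $\mc E$ is a Banach space, $K(\mc E)$ is exact off the Taylor spectrum of $(x_1,\dots,x_n)$.
\item Let $\mc E$ be a Banach space and $W$ a polydisc of radius $r\le\infty$ about $w$, with $\|x_i-w_i\|<r$ for all $i$. Then the sections of $K(\mc E)$ over $W$ form a resolution of $\mc E$, via $\sum(z-w)^\alpha u_\alpha\mapsto\sum(x-w)^\alpha u_\alpha$.
\item For a polydisc $W$, the functor $\mc O(W,\cdot)$ preserves short exact sequences of Fr\'echet spaces, and the $\bar\partial$-complex of smooth $\mc E$-valued forms on $W$ is a resolution of $\mc O(W,\mc E)$.
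\end{enumerate}

\begin{lemma}\label{qc}
The cohomology sheaves of $K(\mf A)$ vanish in all degrees except $0$. In degree $0$ the substitution $z=x$ yields an isomorphism of sheaves of algebras onto $\mc F$, which is compatible with $\#$.
\end{lemma}
\begin{proof}
Say that $\mc E$ \emph{localizes to} a sheaf $\mc S$ if $K(\mc E)$ has cohomology only in degree $0$, and $z=x$ identifies this cohomology with $\mc S$.

The space $\mc O(\bb C^n)$ localizes to $\mc O$. Indeed, the sections over a polydisc $W$ form the Koszul complex of the functions $z_i-x_i$ on $\mc O(W\times\bb C^n)$, and $(z,z-x)$ are coordinates on $W\times\bb C^n$.

By Hilbert's syzygy theorem and (A1), $\mc I$ has a finite resolution by free $\mc O$-modules of finite rank. Break it into short exact sequences $0\to\mc S'\to\mc O^r\to\mc S\to0$. By (A3) and (K3), each of them gives a short exact sequence of the complexes $K(\cdot)$ of the spaces of global sections. If $\mc S'(\bb C^n)$ localizes to $\mc S'$, the long exact cohomology sequence and the injectivity of $\mc S'\to\mc O^r$ show that $\mc S(\bb C^n)$ localizes to $\mc S$. By induction, $\mc I(\bb C^n)$ localizes to $\mc I$.

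Next we show that $\mc E=\mc B(\bb C^n)$ localizes to $\mc B$. Here the substitution sends $F$ to $(v,t)\mapsto F(v)(v,t)$, which lies in $\mc B$ by Remark \ref{limits}. It annihilates boundaries and is onto on stalks. Let $W,W',W''$ be the polydiscs about $w$ of radii $r,r/2,r/4$. Write $\mc E=\mc E'\oplus\mc E''$, where the functions in $\mc E'$ vanish over the complement of $W'$, and those in $\mc E''$ vanish over $W'$. To the Banach space $\mc E'$ we can apply (K2) on $W$. For $v\notin W'$ let $g_i(z,v):=(z_i-v_i)^{-1}$ if $i$ is the first index with $|v_i-w_i|\ge r/2$, and $g_i(z,v):=0$ otherwise. Then $\sum g_i\,e_i\wedge$ is a contracting homotopy for $K(\mc E'')$ over $W''$. Consequently, every cocycle of negative degree over $W$ is a boundary over $W''$. The same holds for every section of degree $0$ whose image vanishes over $W'$. Since $r$ can be taken arbitrarily small, the claim follows.

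Finally, consider the long exact sequence belonging to $0\to\mf N\to\tilde{\mf A}\to\mf A\to0$. The induced map $\mc I\to\mc O\oplus\mc B$ is $\mc O$-linear and sends $p_j$ to $(p_j,-p_j/p)$. So it is the injection in \eqref{seq}, and $\mf A$ localizes to $\mc F$. On $\tilde{\mf A}$-valued functions the substitution is multiplicative by the definition of the product, and it respects the involution $F^\#(z):=F(\bar z)^\#$.
\end{proof}

By an \emph{$\mf A$-module} we mean a Banach space $\mc X$ together with a continuous unital homomorphism $\mf A\to B(\mc X)$. We write $\sigma(\mc X)$ for the Taylor spectrum of $(x_1,\dots,x_n)$ on $\mc X$.

\begin{proposition}\label{loc}
Let $\mc X$ be an $\mf A$-module and let $U\supseteq\sigma(\mc X)$ be open. The action of $\mf A$ extends to a unital homomorphism $\phi\mapsto\phi_{\mc X}$ from $\mc F(U)$ into $B(\mc X)$. It is compatible with shrinking $U$, and with bounded module maps between modules having their spectra in $U$. If $U$ is a polydisc as in {\rm(K2)} and $h\in\mc O(U)$, then $h_{\mc X}$ is given by the power series of $h$.
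\end{proposition}
\begin{proof}
Let $\mc D(U,\mc E)$ be $C^\infty(U,\mc E)$ tensored with the exterior algebra on the $e_i$, of degree $-1$, and the $d\bar z_i$, of degree $1$. Its differential is $\nabla:=\delta+\bar\partial$. This is a bounded complex of fine sheaves. By (K3), the inclusion of $K(\mc E)$ is a quasi-isomorphism over every polydisc. Lemma \ref{qc} therefore gives an isomorphism of algebras
\[
 H^0(\mc D(U,\mf A))\cong\mc F(U)\quad\text{for every open }U .
\]
Here $a\in\mf A$ is represented by the constant $a$, and $h\in\mc O(U)$ by $h(z)1$.

By (K1), $\mc D(\cdot,\mc X)$ is acyclic on every open set disjoint from $\sigma(\mc X)$. The Mayer--Vietoris sequence for $\bb C^n=U\cup(\bb C^n\setminus\sigma(\mc X))$ shows that restriction from $\bb C^n$ to $U$ is a quasi-isomorphism. Together with (K2) for $r=\infty$ this shows that
\begin{equation}\label{const}
 \text{the inclusion of the constants }\mc X\to\mc D(U,\mc X)\text{ is a quasi-isomorphism.}
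\end{equation}
Now $\mc D(U,\mc X)$ is a differential graded module over the differential graded algebra $\mc D(U,\mf A)$. Hence $\mc X=H^0(\mc D(U,\mc X))$ is a module over $\mc F(U)$. Explicitly, if the cocycle $\omega$ represents $\phi$, then $\phi_{\mc X}u$ is the unique vector with
\[
 \omega u=\phi_{\mc X}u+\nabla\eta\quad\text{for some }\eta .
\]
The map $(v,\eta)\mapsto v+\nabla\eta$ onto the Fr\'echet space of cocycles of degree $0$ is open. So $v$ depends continuously on $v+\nabla\eta$, and $\phi_{\mc X}$ is bounded. The compatibilities are immediate from this description, and the last assertion follows from (K2).
\end{proof}

For holomorphic $\phi$ this is the usual description of Taylor's calculus. We now consider $\mc K$ as an $\mf A$-module by means of $\Psi$.

\begin{lemma}\label{adj}
If $U\supseteq\sigma(A)$ is open and symmetric, then $(\phi_{\mc K})^+=(\phi^\#)_{\mc K}$ for all $\phi\in\mc F(U)$.
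\end{lemma}
\begin{proof}
Let $\mc D_c(U)\subseteq\mc D(U,\mc K)$ consist of the compactly supported forms. The quotient complex is the direct limit of the acyclic complexes $\mc D(U\setminus C,\mc K)$, where $C$ is compact and $\sigma(A)\subseteq C\subseteq U$. So the inclusion is a quasi-isomorphism. For a compactly supported form $\alpha$, let $\int\alpha$ be $(-\pi)^{-n}$ times the Lebesgue integral of the coefficient of $d\bar z_1\wedge e_1\wedge\dots\wedge d\bar z_n\wedge e_n$. Then $\int$ vanishes on $\nabla\mc D_c(U)$.

We claim that a cocycle $\alpha\in\mc D_c(U)$ of degree $0$ has the class $\int\alpha\in\mc K$. Extending $\alpha$ by zero, we may assume $U=\bb C^n$. It then suffices to check one compactly supported representative of each $u\in\mc K$. Let $\chi\in C_c^\infty(\bb C)$ equal $1$ on a disc about $0$ of radius greater than all $\|A_i\|$, and put
\[
 \kappa_i:=\chi(z_i)+\frac{\partial\chi}{\partial\bar z}(z_i)\,(z_i-A_i)^{-1}\,d\bar z_i\wedge e_i .
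\]
We have $\nabla\kappa_i=0$. The cocycle $\kappa_1\cdots\kappa_nu$ equals $u$ near $\sigma(A)$, so its class is $u$. Its integral is $u$ by the Cauchy--Pompeiu formula. This proves the claim.

For $\alpha\in\mc D_c(U)$ and $\beta\in\mc D(U,\mc K)$ define the scalar form
\[
 \{\alpha,\beta\}(z):=\sum_{\gamma,\gamma'}[\alpha_\gamma(z),\beta_{\gamma'}(\bar z)]\,\gamma\wedge\gamma' ,
\]
where $\gamma,\gamma'$ run through the exterior monomials. As the $A_i$ are selfadjoint,
\[
 \{\nabla\alpha,\beta\}+(-1)^{\deg\alpha}\{\alpha,\nabla\beta\}=\bar\partial\{\alpha,\beta\}+\sum_i\frac{\partial}{\partial e_i}\{(z_i-A_i)\alpha,\beta\} .
\]
The right hand side has integral zero. So for a cocycle $\alpha$, the number $\int\{\alpha,\beta\}$ does not change when a boundary is added to $\beta$.

Let $\omega$ represent $\phi$, and define $\omega^\#$ by applying $F\mapsto F^\#$ to its coefficients. This operation commutes with $\nabla$, so $\omega^\#$ represents $\phi^\#$ by Lemma \ref{qc}. Since $\omega$ is even and $\Psi$ is a $*$-homomorphism, $\{\omega\alpha,\beta\}=\{\alpha,\omega^\#\beta\}$. If $\alpha\in\mc D_c(U)$ represents $u$, and $v\in\mc K$, then
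\[
 [\phi_{\mc K}u,v]=\int\{\omega\alpha,v\}=\int\{\alpha,\omega^\#v\}=\int\{\alpha,(\phi^\#)_{\mc K}v\}=[u,(\phi^\#)_{\mc K}v] .\qedhere
\]
\end{proof}

\section{Functional Calculus for arbitrary $I$}

\begin{definition}
For $\phi\in\mc F(\sigma(A))$ we put $\phi(A):=\tilde\phi_{\mc K}$, where $\tilde\phi\in\mc F(U)$ is any extension of $\phi$ to an open set $U\supseteq\sigma(A)$.
\end{definition}

By Lemma \ref{extend} an extension exists, and two extensions differ near $\sigma(A)$ by some $p\odot f\in\mf A$ with $f=0$ over $\sigma(A)$. As $S\subseteq\sigma(A)$, we then have $J(f)=0$. So $\phi(A)$ is well defined.

We call $u\in\mc K$ a \emph{root vector at} $w$ if, for some $k$, $(A-w)^\alpha u=0$ whenever $|\alpha|=k$. For such $u$ and $g\in\hO_w$, the expression $g(A)u$ is a finite sum.

\begin{lemma}\label{root}
Let $u$ be a root vector at $w$. If $f\in\mc B(\bb C^n)$ has the Borel coefficient $c$, then
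\begin{equation}\label{rootJ}
 TJ(f)T^+u=\sum_jc_j(w)p_j(A)u .
\end{equation}
Moreover, $g(A)u=0$ for $g\in\mf n_w$. Hence $a(A)u$ is well defined for $a\in\mc A(w)$.
\end{lemma}
\begin{proof}
$T^+u$ is a root vector of the selfadjoint tuple $\Theta(A)$ on a Hilbert space, so $T^+u=E(\{w\})T^+u$. This gives \eqref{rootJ}. For $g=\sum b_jp_j\in\hI_w$ it also gives $g(A)u=\sum TD_jT^+b_j(A)u=\sum b_j(w)p_j(A)u$. If $g\in\mf n_w$, then $c_j:=b_j(w)1_{\{w\}}$ is a coefficient of $f=0$, and \eqref{rootJ} shows that this sum vanishes.
\end{proof}

\begin{theorem}\label{main}
For every $\mathbf p$-definitizable tuple $A$, the mapping $\phi\mapsto\phi(A)$ is a unital $*$-homomorphism from $\mc F(\sigma(A))$ into $\{A\}''\subseteq B(\mc K)$ with the following properties.
\begin{enumerate}[(i)]
\item $(h+p\odot f)(A)=h(A)+TJ(f)T^+$ for entire $h$ and $f\in\mc B(\bb C^n)$. In particular, polynomials act in the usual way.
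\item $\Theta(\phi(A))=\int\phi_0\,dE$.
\item $\phi(A)u=\phi(w)(A)u$ for every root vector $u$ at $w\in\sigma(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{loc} and Lemma \ref{adj} show that we have a unital $*$-homomorphism satisfying (i). Every $C\in\{A\}'$ is a module map by Proposition \ref{Psi}, and so commutes with $\phi(A)$. In the rest of the proof we extend $\phi$ to a neighbourhood of $\sigma(A)$.

By Proposition \ref{Psi}, $a\mapsto\int a_0\,dE$ makes $\mc H$ an $\mf A$-module with spectrum $S$, and $T^+$ is a module map. Hence $\Theta(\phi(A))=\phi_{\mc H}$. Split $S$ into finitely many Borel sets $\Delta$, each relatively compact in a polydisc on which $\phi=h+p\odot f$ with $f\in\mc B(\bb C^n)$. On the submodule $E(\Delta)\mc H$ the function $h$ acts by its power series, so $\phi$ acts as $\int_\Delta\phi_0\,dE$. This proves (ii).

Let $u\ne0$ be a root vector at $w$, and let $k$ be as in the definition. By \eqref{rootJ}, the finite dimensional space $\bb C[A]u$ is a submodule with spectrum $\{w\}$. So the action of $\phi$ on it depends only on the germ $h+p\odot f$ of $\phi$ at $w$. Write $h=q+\sum_{|\alpha|=k}(x-w)^\alpha h_\alpha$ with a polynomial $q$ and holomorphic germs $h_\alpha$. The sum acts as zero. Now (iii) follows from (i) and \eqref{rootJ}.
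\end{proof}

\section{Spectral properties of the functional calculus}\label{spectral}

\begin{theorem}\label{specmap}
For $\phi\in\mc F(\sigma(A))$ we have
\[
 \sigma(\phi(A))=\phi_0\big(\sigma(A)\cap V\big)\cup\sigma\Big(\int\phi_0\,dE\Big).
\]
\end{theorem}
\begin{proof}
Assume that $0$ is not in the right hand side. The function $\phi_0$ is continuous at the points of $\sigma(A)\cap V$, because locally $\phi_0=h+O(|p|)$. So there is $\epsilon>0$ such that $\Delta:=\{w\in\sigma(A):|\phi_0(w)|<\epsilon\}$ is an $E$-null set with closure in $S\setminus V$. Adding $p\odot(1_\Delta(1-\phi_0)/p)$ to $\phi$ makes $\phi$ equal to $1$ on $\Delta$ and does not change $\phi(A)$. We may thus assume that $\phi_0$ is bounded away from $0$. Then $\phi$ is invertible in $\mc F(\sigma(A))$. Indeed, near a point of $V$ at which $\phi=h+p\odot f$, the inverse is $1/h-p\odot(f/(h\phi_0))$. Near the other points it is $p\odot(1/(p\phi_0))$. So $\phi(A)$ is invertible. Applied to $\phi-\lambda$, this proves the inclusion $\subseteq$.

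Since $\Theta$ is a unital homomorphism on $\{A\}'$, Theorem \ref{main}(ii) gives $\sigma(\int\phi_0\,dE)\subseteq\sigma(\phi(A))$.

Finally let $w\in\sigma(A)\cap V$, and extend $\psi:=\phi-\phi_0(w)$ to an open set $U\supseteq\sigma(A)$. Let $C$ be the Koszul complex of $A-w$. It is a finite complex of $\mf A$-modules, each a sum of copies of $\mc K$. For open $W$ let $\mc C(W)$ be the total complex of $\mc D(W,C)$. Its cohomology is an $\mc F(W)$-module. This module is annihilated by the $x_i-w_i$, since they are null-homotopic on $C$. So $\mc C(W)$ is acyclic for polydiscs $W$ not containing $w$. By the Mayer--Vietoris argument, $\mc C(U)\to\mc C(W)$ is a quasi-isomorphism for every open $W$ with $w\in W\subseteq U$.

On a small polydisc $W$ about $w$ we have $\psi=h+p\odot f$ with $h(w)=0$. Let $f':=f^2$ over $W\setminus V$ and $f':=0$ over $V$. Then $f'\in\mc B(W)$, and as $p(w)=0$,
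\[
 \psi^2=h\cdot(h+2\,p\odot f)+p\cdot(p\odot f')\in\sum_i(x_i-w_i)\mc F(W).
\]
So $\psi^2$ annihilates the cohomology of $\mc C(U)$. Suppose that $\psi(A)$ were invertible. By \eqref{const}, multiplication by a cocycle representing $\psi$ would be a quasi-isomorphism of $\mc D(U,\mc K)$, and hence of $\mc C(U)$. Then $\mc C(U)$ would be acyclic. By \eqref{const} again, $C$ would be exact, contrary to $w\in\sigma(A)$. Thus $\phi_0(w)\in\sigma(\phi(A))$.
\end{proof}

\begin{corollary}
Let $\Delta\subseteq\sigma(A)$ be a Borel set whose boundary relative to $\sigma(A)$ does not meet $V$. Then $1_\Delta\in\mc F(\sigma(A))$. The operators $1_\Delta(A)$ form a Boolean algebra of projections in $\{A\}''$, and $1_\Delta(A)$ is selfadjoint if $\Delta$ is symmetric.
\end{corollary}
\begin{proof}
Near points of $V$ the function $1_\Delta$ is constant. Near the other points it equals $p\odot(1_\Delta/p)$. Now apply Theorem \ref{main}.
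\end{proof}

\section{Maximality of the function class}

Let $X\subseteq\bb C^n$ be a symmetric Borel set. We call $\phi\in\mc M(X)$ \emph{measurable} if its values have representatives $\sum_\alpha g_\alpha(w)(x-w)^\alpha$ with Borel functions $g_\alpha$ on $X$. To find out which $\phi$ can be applied to operators, we construct finite dimensional test tuples.

Fix $w_0\in X$. Let $G_r$ be the union of the polydiscs of radius $r$ about $w_0$ and $\bar w_0$. If $w_0\notin\bb R^n$, we take $r$ so small that the two polydiscs forming $G_{2r}$ have disjoint closures. Let $H_r$ be the Hilbert space of square integrable holomorphic functions on $G_r$.

A \emph{jet functional} is a finite sum $L=\sum L_w$ over points $w\in X\cap G_r$, where $L_w$ is a linear functional on $\hO_w$ vanishing on a power of $\mf m_w$. It is bounded on $H_r$, and we denote its norm by $\|L\|_r$. We put $L^\#(g):=\overline{L(g^\#)}$. Let $\mc L_r$ be the set of jet functionals with $L=L^\#$ such that each restriction $L_w|_{\hI_w}$ is either zero or of the form $\ell_{(w,t)}$. For $L\in\mc L_r$ we have $L_w(\mf n_w)=0$. So $L(\phi):=\sum L_w(\phi(w))$ is defined for $\phi\in\mc M(X)$.

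The norm estimate in the next lemma is a finite dimensional case of the lifting theorem for induced Krein spaces; cf.\ \cite{DLS}.

\begin{lemma}\label{test}
There is a constant $c_r>0$ with the following property. For every $L\in\mc L_r$ there exist a finite dimensional Krein space $\mc K_L$ with a fundamental norm, a $\mathbf p$-definitizable tuple $A_L$ on $\mc K_L$ with $\sigma(A_L)\subseteq X\cap G_r$, and a vector $u_L\in\mc K_L$ such that
\[
 \|u_L\|^2\le c_r\|L\|_r,\qquad\|g(A_L)\|\le\sup_{G_{2r}}|g|,\qquad[\phi(A_L)u_L,u_L]=L(\phi)
\]
for all $g\in H^\infty(G_{2r})$ and $\phi\in\mc M(X)$. Here $\phi(A_L)$ is defined on root vectors by Lemma \ref{root}.
\end{lemma}
\begin{proof}
The hermitian form $[g,g']:=L(g\,g'^\#)$ on $H_{2r}$ has a Gram operator $\Gamma$ with $\|\Gamma\|\le c\|L\|_r$, where $c$ does not depend on $L$. For some $k$, the kernel of $\Gamma$ contains all functions which vanish to order $k$ on the finite support of $L$. Let $\mc K_L:=H_{2r}/\ker\Gamma\cong\ran\Gamma$, with the fundamental norm $(|\Gamma|u,u)^{1/2}$, and let $u_L$ be the class of $1$. This gives the first estimate.

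Multiplication by $g\in H^\infty(G_{2r})$ induces an operator $M_g$ on $\mc K_L$ with Krein space adjoint $M_{g^\#}$. Put $A_L:=(M_{x_1},\dots,M_{x_n})$. Then $\mc K_L$ is spanned by root vectors at points of the support of $L$, and $M_g=g(A_L)$. Moreover, $[p_jg,g]$ is a sum of terms $t_j|g(w)|^2\ge0$. If the polynomial $q$ agrees to order $k$ with representatives of $\phi$ on the support of $L$, then $[\phi(A_L)u_L,u_L]=[q,1]=L(\phi)$.

On $\ran\Gamma$, with the scalar product of $H_{2r}$, both $M_g$ and $M_{g^\#}$ have norm at most $\sup|g|$, and $M_g^*\Gamma=\Gamma M_{g^\#}$. The square of the norm of $M_g$ with respect to the fundamental norm is the spectral radius of
\[
 |\Gamma|^{-1}M_g^*|\Gamma|\,M_g=(\sgn\Gamma)\,M_{g^\#}\,(\sgn\Gamma)\,M_g ,
\]
which is at most $\sup|g|^2$.
\end{proof}

\begin{theorem}\label{max}
Let $X\subseteq\bb C^n$ be a symmetric Borel set and $\phi\in\mc M(X)$. Then $\phi\in\mc F(X)$ if and only if $\phi$ is measurable and the following holds.
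\begin{itemize}
\item[$(*)$] For every $\mathbf p$-definitizable tuple $A$ with $\sigma(A)\subseteq X$ there is a bounded operator $R$ such that $Ru=\phi(w)(A)u$ for all $w\in\sigma(A)$ and all root vectors $u$ at $w$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\phi\in\mc F(X)$, then $\phi$ is measurable, and $R=\phi(A)$ works by Theorem \ref{main}(iii). For the converse we fix $w_0\in X$ and proceed in four steps.

\emph{Step 1: there are $r$ and $C$ with $|L(\phi)|\le C\|L\|_r$ for all $L\in\mc L_r$.}
Otherwise there exist $r_k\downarrow0$ and $L_k\in\mc L_{r_k}$ with $|L_k(\phi)|>k\,c_{r_k}\|L_k\|_{r_k}$. By Lemma \ref{test}, the orthogonal sum $A:=\bigoplus A_{L_k}$, formed with the fundamental norms, is a bounded $\mathbf p$-definitizable tuple.

Let $\lambda\notin X$. For large $l$ we have $\lambda\notin\overline{G_{2r_l}}$. So there are $g_i\in H^\infty(G_{2r_l})$ with $\sum(x_i-\lambda_i)g_i=1$; on each of the polydiscs one coordinate suffices. The operators $\bigoplus_{k\ge l}g_i(A_{L_k})$ are bounded, so $\lambda$ is not in the spectrum of $\bigoplus_{k\ge l}A_{L_k}$. Nor is it in the spectrum of the finitely many other summands. Hence $\sigma(A)\subseteq X$. With $R$ from $(*)$ we get
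\[
 |L_k(\phi)|=|[Ru_{L_k},u_{L_k}]|\le\|R\|\,c_{r_k}\|L_k\|_{r_k},
\]
which is a contradiction for large $k$.

\emph{Step 2: holomorphy.}
Let $\mc L^0$ be the linear space of jet functionals with $L_w(\hI_w)=0$ for all $w$. It is invariant under $\#$, and its hermitian elements lie in $\mc L_r$. So $|L(\phi)|\le2C\|L\|_r$ on $\mc L^0$. As $H_r$ is a Hilbert space, there is $h\in H_r$ with $L(\phi)=L(h)$ for all $L\in\mc L^0$. By (A2) this means that $\phi(w)-h\in\hI_w/\mf n_w$ for all $w\in X\cap G_r$. Hence $\phi=h+p\odot f$ on $X\cap G_r$, where $f(y):=\ell_y(\phi(w)-h)$ for $y=(w,t)$ with $w\in X\cap G_r$. We put $f:=0$ over all other points. If $w_0\notin\bb R^n$, no point of $Y$ lies over $G_r$ and we are done. So let $w_0\in\bb R^n$.

\emph{Step 3: $f$ is bounded over a neighbourhood of $w_0$.}
By (A2), $M:=\{g\in H_r:g\in\mc I_{w_0}\}$ is closed in $H_r$. It is the union of the images of the Banach spaces
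\[
 \Big\{(g,b)\in M\times H^\infty(G_{r/k})^m:\ g=\sum b_jp_j\text{ on }G_{r/k}\Big\},\qquad k\in\bb N .
\]
By Baire's theorem and the open mapping theorem, one of these spaces is mapped openly onto $M$. Thus there are a polydisc $W\subseteq G_r$ about $w_0$ and a constant $C'$ such that $|\ell_y(g)|\le C'\|g\|$ for all $g\in M$ and all $y\in Y$ over $W$.

Fix $y=(w,t)\in Y$ with $w\in W\cap X$. As $\ell_y$ vanishes on $\mf m_w\hI_w$, (A2) allows us to extend it to a jet functional $L_1$ at $w$. The distance from $L_1$ to $\mc L^0$ in the dual of $H_r$ equals the norm of $L_1$ on the common kernel of $\mc L^0$. Since $w_0\in X$, this kernel is contained in $M$. So the distance is at most $C'$, and there is $L_2\in L_1+\mc L^0$ with $\|L_2\|_r\le C'+1$. The functional $L:=\frac12(L_2+L_2^\#)$ restricts to $\ell_y$ on $\hI_w$ and to zero on $\hI_v$ for $v\neq w$. Hence $L\in\mc L_r$, and
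\[
 |f(y)|=|L(\phi)-L(h)|\le(C+\|h\|)(C'+1).
\]

\emph{Step 4: $f$ is measurable.}
Let $g_w$ be representatives of $\phi(w)$ with Borel coefficients. For $w\in X\cap G_r$, the congruence $g_w-h\equiv\sum b_jp_j\bmod\mf m_w^k$ is a solvable finite linear system for the Taylor coefficients of the $b_j$, with data depending on $w$ in a Borel way. Its solution of minimal norm is Borel in $w$. Let $c^k_j(w)$ be the constant terms of this solution. By the last assertion of (A2), $f(w,t)=\sum c_j^k(w)t_j$ for all large $k$, depending on $w$. Now Remark \ref{limits} applies.
\end{proof}

\begin{remark}
The algebras $\mc A(w)$ cannot be replaced by proper quotients. If $\phi(w)\ne0$, then $L(\phi)\ne0$ for some $L\in\mc L_r$ supported in $\{w,\bar w\}$. To see this, take a suitable hermitian element of $\mc L^0$ if $\phi(w)\notin\hI_w/\mf n_w$, and a hermitian extension of a suitable $\ell_y$ otherwise. By Lemma \ref{test}, $\phi(A_L)\ne0$.

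Note also that Theorem \ref{max} concerns the class of all $\mathbf p$-definitizable tuples with spectrum in $X$. An individual tuple may admit a larger calculus.
\end{remark}

\section{Special cases}

For $m=1$ and $p_1=0$ we have $Y=\emptyset$, and Theorem \ref{main} reduces to Taylor's calculus. For $m=1$ and $p_1=1$ it is the Borel calculus on a Hilbert space. From now on let $N$ be normal, $n=2$ and $A=(\Re N,\Im N)$. Theorem \ref{main} applies to every definitizable $N$, for instance with real definitizing generators $p_1,\dots,p_m$ of the ideal generated by all real definitizing polynomials.

\subsection{Zero-dimensional ideals}

Let $I$ be zero-dimensional. By \cite[Section 7]{Ka2}, each function $\phi$ in the class $\mc F_N$ considered there is given by a polynomial $q$ and bounded Borel functions $f_1,\dots,f_m$. In our notation, the operator assigned to it is
\[
 \phi(N)=q(A)+T\sum_jD_j\Big(\int f_j\,dE\Big)T^+ ,
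\]
since the operators $R_jR_j^*$ of \cite{Ka2} are our $D_j$. By Theorem \ref{main}(i) this equals $(q+p\odot f)(A)$, where $f(w,t):=\sum f_j(w)t_j$. The algebras of values used in \cite{Ka2} map canonically onto the $\mc A(w)$, and these maps send $\phi$ to $q+p\odot f$ on $\sigma(A)$. Thus the calculus of \cite{Ka2} is the composition of a pointwise $*$-homomorphism $\mc F_N\to\mc F(\sigma(A))$ with ours.

\subsection{One definitizing polynomial}

Let $m=1$ and $p\ne0$. Then $Y=\bb R^2\times\{1\}$, and $\mc B$ consists of the locally bounded Borel functions on $\bb R^2$. We have $\mc A(w)=\hO_w/p\,\mf m_w$ for real $w$, and $\mc A(w)=\hO_w/p\,\hO_w$ otherwise.

\begin{example}
Let $[\Im N\,u,u]\ge0$ for all $u$, so that $p=x_2$, and put $X_0:=\{\zeta\in\bb C:(\zeta,0)\in\sigma(A)\}$. An element of $\mc F(\sigma(A))$ amounts to three data:
\begin{itemize}
\item a germ $h$ of a holomorphic function of one variable on $X_0$;
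\item a bounded Borel function $\phi_0$ on $S\setminus V$ with $\phi_0(a,b)=h(a)+O(|b|)$ near $X_0\times\{0\}$;
\item a bounded Borel function on $X_0\cap\bb R$, namely the coefficient of $x_2$.
\end{itemize}
Further definitizing polynomials need not make the ideal zero-dimensional. Take multiplication by $z$ on $L^2$ of the unit disc, with $[u,v]=\int u\bar v\,\sgn(\Im z)$. Every real definitizing polynomial is nonnegative on the upper half disc and nonpositive on the lower one, so it is divisible by $x_2$.
\end{example}

\begin{thebibliography}{DLS}
\bibitem[An]{An} \textsc{M.~Andersson}: \textit{Taylor's functional calculus for commuting operators with Cauchy--Fantappi\`e--Leray formulas,} Internat. Math. Res. Notices (1997), 247--258.
\bibitem[DLS]{DLS} \textsc{A.~Dijksma, H.~Langer, H.~de Snoo}: \textit{Unitary colligations in Krein spaces and their role in the extension theory of isometries and symmetric linear relations in Hilbert spaces,} Lecture Notes in Math. 1242 (1987), 1--42.
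\bibitem[Dr]{Dr} \textsc{M.~Dritschel}: \textit{A method for constructing invariant subspaces for some operators on Krein spaces,} Oper. Theory Adv. Appl. 61 (1993), 85--113.
\bibitem[Ei]{Ei} \textsc{D.~Eisenbud}: \textit{Commutative Algebra with a View Toward Algebraic Geometry,} Springer, 1995.
\bibitem[EP]{EP} \textsc{J.~Eschmeier, M.~Putinar}: \textit{Spectral Decompositions and Analytic Sheaves,} Oxford University Press, 1996.
\bibitem[GR]{GR} \textsc{R.~Gunning, H.~Rossi}: \textit{Analytic Functions of Several Complex Variables,} Prentice-Hall, 1965.
\bibitem[Is]{Is} \textsc{M.~Ishikawa}: \textit{Joint Functional Calculus for Definitizable Tuples of Self-Adjoint Krein Space Operators,} Diploma thesis, TU Wien, 2025.
\bibitem[K1]{Ka1} \textsc{M.~Kaltenb\"ack}: \textit{Spectral Theorem for definitizable normal linear operators on Krein spaces,} arXiv:1503.02263.
\bibitem[K2]{Ka2} \textsc{M.~Kaltenb\"ack}: \textit{Definitizability of normal operators on Krein spaces and their functional calculus,} Integral Equations Operator Theory 87 (2017), 461--490; section numbers refer to arXiv:1601.03873.
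\bibitem[KP]{KP} \textsc{M.~Kaltenb\"ack, R.~Pruckner}: \textit{Functional Calculus for definitizable self-adjoint linear relations on Krein spaces,} arXiv:1502.03222.
\bibitem[KS]{KS} \textsc{M.~Kaltenb\"ack, N.~Skrepek}: \textit{Joint functional calculus for definitizable selfadjoint operators on Krein spaces,} Integral Equations Operator Theory 92 (2020), article 29.
\bibitem[La]{La} \textsc{H.~Langer}: \textit{Spectral functions of definitizable operators in Krein spaces,} Lecture Notes in Math. 948 (1982), 1--46.
\bibitem[Ph]{Ph} \textsc{F.~Philipp}: \textit{Locally definite normal operators in Krein spaces,} arXiv:1106.2579.
\bibitem[T1]{T1} \textsc{J.\,L.~Taylor}: \textit{A joint spectrum for several commuting operators,} J. Funct. Anal. 6 (1970), 172--191.
\bibitem[T2]{T2} \textsc{J.\,L.~Taylor}: \textit{The analytic-functional calculus for several commuting operators,} Acta Math. 125 (1970), 1--38.
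\end{thebibliography}

\end{document}
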